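\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\I}{\mathbf I}
\newcommand{\hp}{\hat p}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\MP}{\mathrm{MP}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mmse}{mmse}

\title{Second-order minimax risk of predictive density estimation\\ for non-parametric regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the prediction of $m$ future observations from $n$ past ones in Gaussian non-parametric regression over an ellipsoid, under Kullback--Leibler loss. Xu and Liang showed, for $m=O(n)$ and under a condition on the ellipsoid, that Gaussian priors attain the minimax risk to first order. We prove that for every ellipsoid and all $m,n$, the best Gaussian prior exceeds the minimax total risk by at most $\frac12\log(1+m/n)+O(m/(n+m))$, where the factor $\frac12$ is optimal. We give a necessary and sufficient condition for first-order optimality. For regular ellipsoids, including balls and Sobolev classes, and $m/n\to c\in(0,\infty]$, we show that the excess converges and we compute its limit.
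\end{abstract}

\section{Introduction}\label{s1}

Suppose that an unknown function $f$ on $[0,1]$ is observed through
\[
Y(t_i)=f(t_i)+\varepsilon_i,\qquad t_i=i/n,\quad i=1,\dots,n,
\]
with independent standard Gaussian errors. Let $\tilde Y$ consist of $m$ further observations on an equally spaced grid. A predictive density $\hp(\tilde y\mid y)$ for $\tilde Y$ has average Kullback--Leibler (KL) risk
\[
R(f,\hp)=\frac1m E\log\frac{p(\tilde Y\mid f)}{\hp(\tilde Y\mid Y)}.
\]
Assume that the Fourier coefficients of $f$ lie in an ellipsoid $\Theta=\{\theta:\sum a_i^2\theta_i^2\le C\}$. Write $R$ for the minimax risk, and $R_L$ for the \emph{linear} minimax risk, in which only Bayes rules under centered Gaussian priors with diagonal covariance compete.

For estimation under $\mathcal L^2$ loss, the asymptotic equivalence of the linear and non-linear minimax risks is Pinsker's theorem \cite{Pin}; see also Belitser and Levit \cite{BL}. Xu and Liang \cite[Theorem 4.2]{XL} established its predictive counterpart: $R/R_L\to1$ provided that
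\begin{equation}\label{XLcond}
m=O(n)\qquad\text{and}\qquad \log n\,\sum_i a_i^4\tilde\theta_i^4\to0,
\end{equation}
where the $\tilde\theta_i^2$ are the variances of the best Gaussian prior. Yano and Komaki \cite{YK} extended this to infinite sequences under the same two conditions, and constructed adaptive procedures. Empirical Bayes predictive densities were studied by Xu and Zhou \cite{XZ}. Mourtada \cite{Mou} determined the minimax redundancy of an ellipsoid, which is the case $n=0$, up to universal constant factors. For $\mathcal L^2$ loss, Allard \cite{All} recently made the error term in Pinsker's theorem explicit. On a Sobolev ellipsoid with $N$ effective coordinates, the arguments of \cite{XL} and \cite{All} both leave a relative error of order $(N^{-1}\log N)^{1/2}$.

Our object is the gap in total risk,
\[
\Delta=m(R_L-R).
\]
We prove, with a universal constant $A$ and no hypothesis on $\Theta$, $m$ or $n$, that
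\begin{equation}\label{main}
0\le\Delta\le\frac12\log\Bigl(1+\min\Bigl\{\frac mn,\ mR_L\Bigr\}\Bigr)+A\,\frac{m}{n+m}.
\end{equation}
We then replace \eqref{XLcond} by a condition that is necessary and sufficient for $R/R_L\to1$. Finally, for regular ellipsoids we obtain
\[
R=R_L-\frac{\kappa+o(1)}m
\]
with an explicit constant $\kappa>0$. In particular, the true relative error on a Sobolev ellipsoid is of order $1/N$. Balls show that the term $\frac12\log(1+m/n)$ in \eqref{main} cannot be reduced. We have not been able to decide whether $\Delta\le\frac12\log(1+m/n)$ holds with no additional term.

The earlier lower bounds shrink the Gaussian prior until it nearly fits inside $\Theta$. We place the prior next to the boundary of $\Theta$ and compare its marginal distributions with the Gaussian ones. For the uniform distribution on a sphere, a comparison of this kind is familiar from channel coding; see Polyanskiy, Poor and Verd\'u \cite{PPV}.

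Section \ref{s2} sets up the sequence model. Section \ref{s3} recalls the linear minimax risk and expresses $\Delta$ as a minimum over priors. Section \ref{s4} contains \eqref{main} and the criterion for $R/R_L\to1$, and Section \ref{s5} the constant $\kappa$. Examples follow in Section \ref{s6}. The three longer lemmas are proved in the Appendix.

\section{Connection to Gaussian sequence models}\label{s2}

When $f$ is a combination of $d$ basis functions that are orthonormal on both grids, the regression problem has the same minimax risk as the problem of predicting $\tilde X$ from $X$, where
\begin{equation}\label{seq}
X\sim N_d(\theta,\I/n),\qquad \tilde X\sim N_d(\theta,\I/m),\qquad\theta\in\Theta,
\end{equation}
are independent \cite[Theorem 2.1]{XL}. Xu and Liang truncate $f$ at $d=n$. We adopt their reduction, and all our statements concern \eqref{seq}.

We allow any real $n,m>0$, any $d$ and any $0<a_1\le a_2\le\cdots$. The case $d=\infty$, with $a_i\to\infty$, is included. Indeed, setting the coordinates beyond $d'$ to zero lowers $R$ by at most $C/(2a_{d'+1}^2)$ and, for large $d'$, does not change $R_L$. Since none of our constants depends on $d$, we take $d<\infty$ in the proofs.

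Put
\[
\rho=\frac m{n+m},\qquad \tau=1-\rho.
\]
From now on, the data and $\theta$ are multiplied by $\sqrt{n+m}$, which does not affect KL risks. Let $X_t=\theta+W_t/t$, where $W$ is a standard Brownian motion in $\mathbb R^d$. We identify $X$ with $X_\tau$, and the sufficient statistic $\tau X+\rho\tilde X$ with $X_1$.

For a prior $\pi$, let $\hp_\pi$ be the Bayes predictive density and $\mmse_\pi(t)$ the Bayes risk for estimating $\theta$ from $X_t$ under squared error. The total Bayes risk is
\begin{equation}\label{immse}
\cB(\pi):=mE_\pi R(\theta,\hp_\pi)=\frac12\int_\tau^1\mmse_\pi(t)\dd t;
\end{equation}
see Guo, Shamai and Verd\'u \cite{GSV} and Brown, George and Xu \cite{BGX}. We write $D(\cdot\|\cdot)$ for KL divergence, and we use the variational formula
\begin{equation}\label{DV}
D(P\|Q)=\sup_\Psi\{E_P\Psi-\log E_Qe^\Psi\}
\end{equation}
both unconditionally and conditionally. Constants implied by $\lesssim$ and $O(\cdot)$ are universal in Section \ref{s4} and in the proof of Lemma \ref{shell}.

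\section{Linear minimax risk}\label{s3}

For $s,t\ge0$, let
\[
z_t(s)=\frac1{1+ts},\qquad y_t(s)=1-z_t(s).
\]
Set $b_i=a_i^2/\lambda$ and $c_i=\min(b_i,1)$, and define $s_i\ge0$ by $z_\tau(s_i)z_1(s_i)=c_i$. Here $\lambda$ is the unique positive number for which $\sum a_i^2s_i=(n+m)C$. In the notation of \eqref{XLcond}, $s_i=(n+m)\tilde\theta_i^2$. Let $N$ be the number of positive $s_i$, and put
\[
w_i=c_is_i=y_1(s_i)z_\tau(s_i)\in[0,1),\qquad \bar w=\sum_i w_i .
\]
The rescaled ellipsoid is $\Theta=\{\sum b_i\theta_i^2\le\bar w\}$.

By \cite[Lemma 3.1 and Theorem 3.2]{XL}, whose proofs apply to any $d$, the prior $\gamma=N(0,\diag(s_i))$ gives the linear minimax rule, and
\begin{align}
mR_L&=-\frac12\sum_i\log\{1-\rho y_1(s_i)\}=\frac12\int_\tau^1\sum_i s_iz_t(s_i)\dd t,\label{RL}\\
mR(\theta,\hp_\gamma)&=mR_L-\frac\rho2\Lambda(\theta),\qquad \Lambda(\theta)=\sum_ic_i(s_i-\theta_i^2).\notag
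\end{align}
Moreover, $(s_i)$ maximizes \eqref{RL} subject to $\sum a_i^2s_i\le(n+m)C$. With $r=(n+m)R_L=mR_L/\rho$, it follows that
\begin{equation}\label{basic}
\bar w\le\sum_iy_1(s_i)\le2r,\qquad \Lambda(\theta)\ge\sum_i(b_i-1)_+\theta_i^2\ge0\quad\text{for }\theta\in\Theta.
\end{equation}

Given a prior $\pi$ on $\Theta$, let $P$ and $Q$ be the joint laws of $(\theta,W)$ under $\pi$ and $\gamma$. Let $P_t$ and $Q_t$ be the corresponding laws of $X_t$, and put $D_t=D(P_t\|Q_t)$. Verd\'u's formula for mismatched estimation \cite{Ver} states that, for $t<t'$,
\begin{equation}\label{mis}
D_{t'}-D_t=\frac12\int_t^{t'}J_u\frac{\mathrm du}u,\qquad J_t=t\,E_P\|E_P(\theta\mid X_t)-E_Q(\theta\mid X_t)\|^2 .
\end{equation}
Here $E_Q(\theta_i\mid X_t)=y_t(s_i)X_{t,i}$.

\begin{lem}\label{gap}
With the minimum taken over priors on $\Theta$,
\[
\Delta=\min_\pi\Bigl\{\frac\rho2E_\pi\Lambda+D_1-D_\tau\Bigr\}.
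\]
For every prior on $\Theta$ and every $t>0$, we also have $J_t\le4(D_{2t}-D_t)$.
\end{lem}

\begin{proof}
The difference $mE_\pi R(\theta,\hp_\gamma)-\cB(\pi)$ is the expected divergence of $\hp_\pi$ from $\hp_\gamma$. By the chain rule and sufficiency, it equals $D_1-D_\tau$. The expression in braces is therefore $mR_L-\cB(\pi)$.

It remains to recall why $mR=\max_\pi\cB(\pi)$. As an infimum of weakly continuous linear functionals, $\cB$ has a maximizer $\pi^*$ among priors on the compact set $\Theta$. For $\pi_\epsilon=(1-\epsilon)\pi^*+\epsilon\delta_\theta$,
\[
\cB(\pi^*)\ge\cB(\pi_\epsilon)\ge(1-\epsilon)\cB(\pi^*)+\epsilon\, mR(\theta,\hp_{\pi_\epsilon}).
\]
Letting $\epsilon\to0$ and using lower semicontinuity of KL divergence gives $mR(\theta,\hp_{\pi^*})\le\cB(\pi^*)$ for all $\theta\in\Theta$.

For the last assertion, consider $2X_{2t}-X_t$, which given $\theta$ is an independent copy of $X_t$. Under $Q$ and given $X_t$, it is Gaussian with covariance at most $2\I/t$. By \eqref{DV} with linear $\Psi$, the divergence between its two conditional laws is at least $t/4$ times the squared distance between their means. Now average over $X_t$.
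\end{proof}

\section{Non-asymptotic minimax risk}\label{s4}

The next lemma is obtained by conditioning $\gamma$ on a thin shell inside the boundary of $\Theta$.

\begin{lem}\label{shell}
Let $L_t^2=1+\sum_iw_i^2z_t(s_i)$ for $t\ge0$. There is a prior on $\Theta$ such that $E_\pi\Lambda\lesssim1$ and
\[
D_t=\log(L_0/L_t)+O(1)\qquad\text{for all }t>0.
\]
\end{lem}

\begin{proof}
See the Appendix.
\end{proof}

\begin{thm}\label{T1}
There is a universal constant $A$ such that \eqref{main} holds for every ellipsoid and all $n,m>0$.
\end{thm}

\begin{proof}
Use the prior of Lemma \ref{shell} in Lemma \ref{gap}. Since $tz_t(s)$ increases with $t$, we have $L_t^2/L_{t'}^2\le t'/t$ for $t<t'$.

If $\rho\ge1/2$, then \eqref{basic} gives $L_0^2\le1+\bar w\le4(1+mR_L)$. Hence
\[
\Delta\le\log(L_\tau/L_1)+O(1)\le\tfrac12\log\min\{1/\tau,\ 1+mR_L\}+O(\rho),
\]
and $1/\tau=1+m/n$.

If $\rho<1/2$, then $J_t\le4(D_{2t}-D_t)\lesssim1$ for all $t$. By \eqref{mis}, $\Delta\lesssim\rho+\log(1/\tau)\lesssim\rho$.
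\end{proof}

\begin{remark}
Theorem \ref{T1} also sharpens Pinsker's theorem. Let $\mathcal R(n)$ and $\mathcal R_L(n)$ be the minimax and linear minimax mean squared errors on $\Theta$ at noise variance $1/n$, in the original units. Recall that $\mathcal R_L(n)=\max_{\theta\in\Theta}\sum\theta_i^2/(1+n\theta_i^2)$ \cite{Pin}. By \eqref{immse} and \eqref{RL}, $2R\le\mathcal R(n)$ and $2R_L\ge\mathcal R_L(n+m)$. Letting $m\to0$ in \eqref{main} gives, for every ellipsoid,
\[
\mathcal R_L(n)-\mathcal R(n)\le(1+2A)/n .
\]
\end{remark}

We can now say exactly when Gaussian priors are asymptotically minimax. In the next theorem, all of $n,m,d,C$ and $(a_i)$ may vary.

\begin{thm}\label{T2}
Along any sequence of problems, $R/R_L\to1$ if and only if
\begin{equation}\label{iff}
\frac{\max_iw_i}{1+(n+m)R_L}\to0 .
\end{equation}
\end{thm}

\begin{proof}
Put $\epsilon=\max_i w_i$. For sufficiency, it is enough to show that
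\begin{equation}\label{two}
1-R/R_L\lesssim\min\{\epsilon,\ r^{-1}\log(2+r)\}.
\end{equation}
The second bound follows from Theorem \ref{T1}. For the first, assume $\epsilon\le1/4$. Since $y_1+z_\tau\ge1$, each $i\le N$ has $y_1(s_i)\le2\epsilon$ or $z_\tau(s_i)\le2\epsilon$. We choose independent $\theta_i\in[-\sqrt{s_i},\sqrt{s_i}]$, so that $\theta\in\Theta$. Let $t\in[\tau,1]$.

In the first case $s_i\le4\epsilon$, and we take $\theta_i=\pm\sqrt{s_i}$ with equal probabilities. The posterior mean $\sqrt{s_i}\tanh(t\sqrt{s_i}X_{t,i})$ has second moment at most $2s_i^2$. The Bayes risk of this coordinate is thus at least $(1-8\epsilon)s_i$.

In the second case we take the squared cosine density on the interval, whose Fisher information is less than $10/s_i$. By the van Trees inequality \cite{GL}, the Bayes risk is at least $1/(t+10/s_i)\ge(1-20\epsilon)s_iz_t(s_i)$. Comparing \eqref{immse} with \eqref{RL} proves \eqref{two}.

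For necessity, suppose that the ratio in \eqref{iff} is at least $\eta\in(0,1/2]$. Then $r\le1/\eta$, and $w_k\ge\eta$ for some $k$. Consequently $s_k\ge\eta$ and $\tau s_k\le1/\eta$. By \eqref{basic}, every $\theta\in\Theta$ satisfies $\theta_k^2\le s_k\bar w/w_k\le2s_k/\eta^2$. Thus, for any prior on $\Theta$,
\[
J_t\ge E\bigl(y_t(s_k)|Z|-2\sqrt{2ts_k}/\eta\bigr)_+^2,\qquad Z\sim N(0,1).
\]
The right side is at least some $c(\eta)>0$ when $\eta/2\le ts_k\le2/\eta$. These $t$ include a subinterval of $[\tau,1]$ whose endpoints have ratio at least $\min(2,1/\tau)$, and the logarithm of this ratio is at least $\rho\log2$. By Lemma \ref{gap} and \eqref{mis}, $\Delta\gtrsim c(\eta)\rho\ge c(\eta)\eta\,mR_L$. So $R/R_L$ is bounded away from $1$.
\end{proof}

\begin{remark}
For fixed $C$, the second condition in \eqref{XLcond} implies \eqref{iff}, because $w_i/\bar w=a_i^2\tilde\theta_i^2/C$ and $\bar w\le2r$. For a fixed infinite-dimensional ellipsoid, \eqref{iff} holds whenever $n+m\to\infty$. Indeed, for each $k$ the variances $s_1=\dots=s_k=1$ are eventually feasible in \eqref{RL}, and then $r\ge k/4$.
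\end{remark}

\section{Second-order asymptotic minimax risk}\label{s5}

Consider a sequence of problems satisfying the following conditions.
\begin{itemize}
\item[(A1)] $\rho\to\rho_*\in(0,1]$. We write $\tau_*=1-\rho_*$.
\item[(A2)] $N\to\infty$, and the empirical distribution of $s_1,\dots,s_N$ converges weakly to a probability measure $\nu$ on $(0,\infty)$.
\item[(A3)] The number of indices with $1\le b_i\le1+N^{-1/4}$ is $o(N)$.
\end{itemize}
Define the following functions of $s$:
\[
Y_0=y_{\tau_*}^2,\qquad Y_1=y_1^2,\qquad H=Y_1-Y_0,\qquad w=y_1z_{\tau_*}.
\]
Let $\Omega$ be the image of the measure $w^2\dd\nu$ under $s\mapsto(Y_0,Y_1)$. For this or any other measure $\Omega$ on pairs $0\le Y_0<Y_1<1$, write $\langle\cdot\rangle$ for the integral, put $\Gamma_x=xY_0Y_1+H^2$, and let
\begin{gather*}
F_1(x)=\Bigl\langle\frac{(1-Y_0)Y_1}{\Gamma_x}\Bigr\rangle,\qquad
F_2(x)=\Bigl\langle\frac{(1-Y_1)Y_0}{\Gamma_x}\Bigr\rangle,\qquad
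F_3(x)=\Bigl\langle\frac{(1-Y_0)(1-Y_1)H}{\Gamma_x}\Bigr\rangle,\\
F_4=\Bigl\langle\frac{1-Y_1}{Y_1}\Bigr\rangle,\qquad
F_5=\Bigl\langle\frac{(1-Y_1)^2H}{Y_1^2}\Bigr\rangle .
\end{gather*}
Let $\MP(\mathrm dx)=(2\pi)^{-1}\sqrt{(4-x)/x}\dd x$ be the Marchenko--Pastur law on $[0,4]$, and set
\begin{equation}\label{kappa}
\kappa(\Omega)=\frac12\Bigl[\frac{F_5}{F_4}-1+\int_0^4\log\frac{xF_1F_2+F_3(F_1-F_2)}{F_4^2}\,\MP(\mathrm dx)\Bigr].
\end{equation}

This expression is the value of a matrix optimization problem. In that problem, $\Sigma$ represents the covariance of the standardized sums of $\theta_i^2$ over blocks of coordinates. It equals $\I$ under $\gamma$, whereas a prior on the boundary of $\Theta$ must have $\Sigma\omega=0$ for a certain vector $\omega$.

\begin{lem}\label{matrix}
Let $Y_0,Y_1$ be diagonal matrices with $Y_0\prec Y_1\prec\I$ and either $Y_0\succ0$ or $Y_0=0$. Let $\omega\ne0$ be a vector, and define
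\[
\cD(Y,\Sigma)=\tfrac12\bigl[\tr Y(\Sigma-\I)-\log\det\{\I+Y(\Sigma-\I)\}\bigr].
\]
Then
\[
\inf_{\Sigma\succeq0,\ \Sigma\omega=0}\{\cD(Y_1,\Sigma)-\cD(Y_0,\Sigma)\}=\kappa\Bigl(\sum_j\omega_j^2\,\delta_{(Y_{0,jj},Y_{1,jj})}\Bigr).
\]
\end{lem}

Partition $(0,\infty)$ into finitely many intervals, called cells, which have positive $\nu$-measure and whose endpoints are not atoms. Let $\omega_j^2$ be the integral of $w^2\dd\nu$ over cell $j$. Let $Y_{0,j}^+,H_j^+$ be the arithmetic means, and $Y_{0,j}^-,H_j^-$ the harmonic means, of $Y_0$ and $H$ over cell $j$ with respect to $\omega_j^{-2}w^2\dd\nu$. If $\tau_*=0$, then $Y_{0,j}^\pm=0$. Put
\[
Y_{1,j}^\pm=Y_{0,j}^\pm+H_j^\pm<1,\qquad \Omega^\pm=\sum_j\omega_j^2\,\delta_{(Y_{0,j}^\pm,Y_{1,j}^\pm)}.
\]

\begin{lem}\label{sandwich}
Under \textup{(A1)--(A3)}, for every such partition,
\[
\kappa(\Omega^-)\le\liminf\Delta\le\limsup\Delta\le\kappa(\Omega^+).
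\]
\end{lem}

Both lemmas are proved in the Appendix. Together they yield our main asymptotic result.

\begin{thm}\label{T3}
Under \textup{(A1)--(A3)},
\[
R=R_L-\frac{\kappa(\Omega)+o(1)}m .
\]
The constant is finite and satisfies $0<\kappa(\Omega)<\frac12\log(1/\tau_*)$.
\end{thm}

\begin{proof}
Take the cells $(0,\epsilon]$ and $(1/\epsilon,\infty)$, with $\epsilon<1$, and short intervals between them. An interval of measure zero is merged with a neighbor, which changes no mean. As the mesh tends to zero, the contributions of $(\epsilon,1/\epsilon]$ to $F_1,\dots,F_5$ under $\Omega^\pm$ converge to those under $\Omega$, uniformly in $x\in[0,4]$.

For the two end cells, note that all five integrands are at most $Y_1/H^2$, and that $H=\rho_*w(y_1+y_{\tau_*})$. Hence, with constants depending on $\rho_*$,
\[
w^2/H\lesssim1,\qquad Y_0\lesssim H\ \text{ for }s\le1,\qquad w\lesssim H\ \text{ for }s\ge1 .
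\]
The relation $Y_0\lesssim H$ is inherited by both means, and $H_j^+\ge H_j^-$. So the first cell contributes at most a constant times $\omega_j^2/H_j^-=\int w^2H^{-1}\dd\nu$. By Jensen's inequality, the last cell contributes at most $\omega_j^2/(H_j^-)^2\le\int w^2H^{-2}\dd\nu$. Both integrals extend over the cell concerned and are bounded by a constant times its $\nu$-measure. The same bounds hold for $\Omega$.

We may therefore choose partitions along which $F_1,\dots,F_5$ for $\Omega^\pm$ converge uniformly to the finite values for $\Omega$. Since $F_1-F_2=\langle H/\Gamma_x\rangle$, the argument of the logarithm in \eqref{kappa} is bounded away from zero. Thus $\kappa(\Omega^\pm)\to\kappa(\Omega)$, and Lemma \ref{sandwich} gives $\Delta\to\kappa(\Omega)$.

For the partition with one cell, the constraint forces $\Sigma=0$, so
\begin{equation}\label{one}
\kappa(\Omega^\pm)=\frac12\Bigl[\log\frac{1-Y_0^\pm}{1-Y_1^\pm}-H^\pm\Bigr]>0 .
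\end{equation}
Also, $t(1-y_t^2)=tz_t(1+y_t)$ increases with $t$, whence $\tau_*(1-Y_0^+)\le1-Y_1^+$. This gives the two bounds on $\kappa(\Omega)$.
\end{proof}

\begin{remark}
The proof of Lemma \ref{sandwich} constructs priors that are least favorable to second order. The matching bound on $R$ goes through Lemma \ref{gap}, so it does not give a predictive density in closed form.
\end{remark}

\section{Examples}\label{s6}

\begin{example}[Balls]
Let $a_i=1$ for $i\le d$, with $d\to\infty$, $\rho\to\rho_*>0$ and $(n+m)C/d\to s\in(0,\infty)$. Then $\nu=\delta_s$, and \eqref{one} gives
\[
\kappa=\frac12\Bigl[\log\frac{1-y_{\tau_*}^2(s)}{1-y_1^2(s)}-y_1^2(s)+y_{\tau_*}^2(s)\Bigr].
\]
For $\tau_*>0$, this tends to $\frac12\log(1/\tau_*)$ as $s\to\infty$. Together with Theorem \ref{T1}, we obtain, for all $n$ and $m$,
\[
\frac12\log\Bigl(1+\frac mn\Bigr)\le\sup_\Theta\Delta\le\frac12\log\Bigl(1+\frac mn\Bigr)+A\frac m{n+m},
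\]
where the supremum is over ellipsoids of all dimensions. In the case $m=n=d$ with $C$ fixed, which is Example 1 of \cite{XL},
\[
R=\frac12\log\frac{1+2C}{1+C}-\frac1{2n}\Bigl[\log\frac{(1+2C)^3}{(1+C)^2(1+4C)}-\frac{4C^2}{(1+2C)^2}+\frac{C^2}{(1+C)^2}\Bigr]+o\Bigl(\frac1n\Bigr).
\]
\end{example}

\begin{example}[Sobolev ellipsoids]
Fix $C$ and $a_i\sim i^\alpha$ with $\alpha>0$, and let $n+m\to\infty$ with $\rho\to\rho_*>0$. We take $d=\infty$; a finite $d$ that contains all the effective coordinates gives the same result. From $(n+m)C=\lambda\bar w\le\lambda N$ we get $N\to\infty$, and then $\lambda\sim N^{2\alpha}$. Conditions (A2) and (A3) hold, and $\nu$ is the law of the solution $s$ of
\[
(1+s)(1+\tau_*s)=u^{-2\alpha},\qquad u\text{ uniform on }(0,1).
\]
Here $mR_L\asymp N\asymp(n+m)^{1/(2\alpha+1)}$. By Theorem \ref{T3}, $1-R/R_L$ is of exact order $(n+m)^{-1/(2\alpha+1)}$, and $\kappa$ depends only on $\alpha$ and $\rho_*$.

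If $m/n\to\infty$, then $F_1=1$, $F_2=0$ and $F_3=F_4$. Hence $\kappa=\frac12(F_5/F_4-1-\log F_4)$, where
\[
F_4=\frac2{2\alpha+1}-\frac1{4\alpha+1},\qquad F_5=\frac4{4\alpha+1}-\frac4{6\alpha+1}+\frac1{8\alpha+1}.
\]
For $\alpha=1$, this is $\kappa=\frac12\log\frac{15}7-\frac{20}{147}\approx0.245$.
\end{example}

\begin{example}[Exponential ellipsoids]
Let $a_i=e^{\alpha i}$, with $C$ fixed and $m\asymp n$. Since $a_N^2/a_1^2<1/b_1\le(1+s_1)^2=O(n^2)$, we have $N=O(\log n)$. By the Cauchy--Schwarz inequality, $\sum a_i^4\tilde\theta_i^4\ge C^2/N$, so \eqref{XLcond} fails. Theorem \ref{T1} nevertheless gives $R=R_L-O(1/n)$, while $R_L\asymp n^{-1}\log n$.
\end{example}

\appendix
\section*{Appendix: Proofs}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We first collect some facts about $U=c+\sum(\alpha_iZ_i+\beta_iZ_i^2)$, where the $Z_i$ are independent standard normal variables. Its variance is $\sigma^2=\sum(\alpha_i^2+2\beta_i^2)$, and its characteristic function $\varphi$ satisfies
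\begin{equation}\label{cf}
|\varphi(u)|=\prod_i(1+4u^2\beta_i^2)^{-1/4}\exp\Bigl\{-\frac{u^2\alpha_i^2}{2(1+4u^2\beta_i^2)}\Bigr\}.
\end{equation}
If all $|\beta_i|\le1$, then $|\varphi(u)|\le e^{-u^2\sigma^2/10}$ for $|u|\le1$. Esseen's inequality $\Pr(x\le U\le x+1)\lesssim\int_{-1}^1|\varphi|$ (see \cite{Pet}) then gives
\begin{equation}\label{conc}
\Pr(x\le U\le x+h)\lesssim h(1+\sigma^2)^{-1/2}\qquad\text{for all }x\text{ and all }h\ge1.
\end{equation}
A Taylor expansion of the exact formula for $\varphi$ shows that, for $|u|\max|\beta_i|\le1/4$,
\begin{equation}\label{clt}
\log\varphi(u)=\mathrm iuEU-u^2\sigma^2/2+O(|u|^3\sigma^2\max|\beta_i|).
\end{equation}
After diagonalization, these facts apply to any quadratic polynomial in Gaussian variables. Inside a sum over $i$, the functions $y_t$ and $z_t$ are evaluated at $s_i$.

\begin{proof}[Proof of Lemma \ref{shell}]
For $i\le N$, write $\theta_i=\sqrt{s_i}g_i$, and let $T=\sum w_ig_i^2$ and $V_t=L_t^2-1$. Under $\gamma$, the $g_i$ are independent standard normal and $\Lambda=\bar w-T$. We take $\pi=\gamma(\cdot\mid\cA)$, where $\cA=\{0\le\bar w-T\le\ell\}$ and $\ell$ is a universal constant. This prior is supported on $\Theta$, and $E_\pi\Lambda\le\ell$.

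\emph{Step 1: $\ell$ can be chosen so that $\gamma(\cA)\gtrsim1/L_0$.}
Since $\sum w_i^3\le V_0$, the Berry--Esseen theorem \cite{Pet} shows that the distribution function of $(T-\bar w)/\sqrt{2V_0}$ is uniformly within $O(V_0^{-1/2})$ of the standard normal one. So, for a large universal $\ell_0\ge1$,
\[
\gamma(0\le\bar w-T\le\ell_0)\ge V_0^{-1/2}\qquad\text{whenever }V_0\ge\ell_0^2 .
\]
Suppose next that $V_0<\ell_0^2$. The variable $U=T-\bar w$ is centered and $EU^4\le15(EU^2)^2$. The Cauchy--Schwarz and H\"older inequalities give
\[
\gamma(U\le0)\ge\frac{(E|U|)^2}{4EU^2}\ge\frac1{60}.
\]
Chebyshev's inequality gives $\gamma(U<-20\ell_0)\le1/200$. Thus $\ell=20\ell_0$ works in both cases.

\emph{Step 2: decoupling.}
Split $\{1,\dots,N\}$ into two sets whose sums of $w_i^2$ differ by at most $1$, and let $\cI$ be either set. Applying \eqref{conc} to the other set, we get
\[
\gamma(\cA\mid g_i,\ i\in\cI)\lesssim1/L_0\lesssim\gamma(\cA).
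\]
Consequently,
\begin{equation}\label{dec}
E_PF\lesssim E_QF\quad\text{for every }F\ge0\text{ depending only on }(g_i,X_{t,i})_{i\in\cI}.
\end{equation}

\emph{Step 3: the upper bound on $D_t$.}
Under $Q$ and given $X_t$, the $g_i$ are independent $N(\hat g_i,z_t)$, and $\hat g_i\sim N(0,y_t)$. The conditional variance of $T$ is
\[
\sigma^2=\sum_iw_i^2z_t(2z_t+4\hat g_i^2).
\]
By \eqref{conc} and Step 1,
\[
\frac{\mathrm dP_t}{\mathrm dQ_t}=\frac{\gamma(\cA\mid X_t)}{\gamma(\cA)}\lesssim\frac{L_0}{(1+\sigma^2)^{1/2}}.
\]
Choose $\cI$ so that $v=\sum_{\cI}w_i^2z_t\ge V_t/2$, and let $\sigma_\cI^2$ be the corresponding part of $\sigma^2$. Under $Q$, it has mean at least $2v$ and variance at most $32v$. Hence $Q(\sigma_\cI^2<v)\le32/v$, and
\[
E_Q\frac{1+v}{1+\sigma_\cI^2}\le34 .
\]
By \eqref{dec} and Jensen's inequality, $D_t\le\log(L_0/L_t)+O(1)$.

\emph{Step 4: the lower bound on $D_t$.}
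Let $M=E_Q(T\mid X_t)=\sum w_i(z_t+\hat g_i^2)$. Under $Q$, the difference $M-T$ is a sum of independent centered terms with total variance $E_Q\sigma^2\le4V_t$. Applying \eqref{dec} to each of the two sets gives
\[
E_P|M-\bar w|\le\ell+E_P|M-T|\lesssim L_t.
\]
On the other hand, summing \eqref{conc} over intervals of length $L_t$ gives
\[
E_Q\exp(-|M-\bar w|/L_t)\lesssim\min\{1,\ L_t(1+\Var_QM)^{-1/2}\}\lesssim L_t/L_0 .
\]
The last step uses $\Var_QM=2\sum w_i^2y_t^2$ and $V_0\le\sum w_i^2y_t^2+2V_t$. Now apply \eqref{DV} with $\Psi=-|M-\bar w|/L_t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{matrix}]
By convexity in $\epsilon$, we have $0\le\cD(\epsilon Y_1,\Sigma)\le\epsilon\cD(Y_1,\Sigma)$ for $\epsilon\in[0,1]$. The case $Y_0=0$ therefore follows from the case $Y_0=\epsilon Y_1$ by letting $\epsilon\to0$. Assume that $Y_0\succ0$. For $j=0,1$, put
\[
K_j=Y_j^{-1}-\I,\qquad k_j=\omega^tK_j\omega,\qquad \check K_j=K_j-K_j\omega\omega^tK_j/k_j ,
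\]
and let $H=Y_1-Y_0$, $B=K_0-K_1$ and $\check B=\check K_0-\check K_1$.

The Schur complement $\check K_j$ annihilates $\omega$. On $\omega^\perp$, its inverse is the compression of $K_j^{-1}$, so $\check B$ is positive definite there. If $\Sigma\omega=0$, then
\[
\det(\Sigma+K_j)=k_j\|\omega\|^{-2}\det\nolimits_{\omega^\perp}(\Sigma+\check K_j).
\]
On $\omega^\perp$, define $Z$ and $T$ by $\Sigma+\check K_1=\check B^{1/2}Z\check B^{1/2}$ and $T=\check B^{1/2}H\check B^{1/2}$. Twice the objective equals
\begin{equation}\label{obj}
\tr(TZ)+\log\det(\I+Z^{-1})+\log\frac{k_0}{k_1}+\frac{F_5}{F_4}-\tr(HY_1^{-1})-\log\det(Y_1Y_0^{-1}).
\end{equation}
Here we used $F_4=k_1$ and $F_5=\omega^tK_1HK_1\omega$.

For $l>0$, let $\Phi(l)=\min_{z>0}\{lz+\log(1+1/z)\}$. The minimizer solves $z^2+z=1/l$. Thus
\[
\Phi'(l)=\frac{\sqrt{1+4/l}-1}2=\int\frac{\MP(\mathrm dx)}{l+x},
\]
by the usual formula for the Stieltjes transform of $\MP$. Since $\Phi(0+)=0$,
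\[
\Phi(l)=\int\log(1+l/x)\,\MP(\mathrm dx).
\]
Letting $l\to\infty$ shows that $\int\log x\,\MP(\mathrm dx)=-1$. Direct substitution shows that the last two terms of \eqref{obj} sum to $-\tr\Phi(HB)$.

By the rearrangement inequality for traces, the first two terms of \eqref{obj} have minimum $\tr\Phi(T)$ over $Z\succ0$, attained when $Z^2+Z=T^{-1}$. We check that this $Z$ gives $\Sigma\succeq0$. Let $Z_0$ correspond to $\Sigma=0$. Since $K_1^{-1}-K_0^{-1}=H(\I-Y_0)^{-1}(\I-Y_1)^{-1}\succeq H$,
\[
(Z_0^2+Z_0)^{-1}=\check B^{1/2}(\check K_1^{-1}-\check K_0^{-1})\check B^{1/2}\succeq T.
\]
So $(Z_0+\I/2)^2\preceq(Z+\I/2)^2$. The square root is operator monotone, and hence $Z_0\preceq Z$, as required.

It remains to compute
\[
\tr\Phi(T)-\tr\Phi(HB)=\int\log\frac{\det(x\I+H\check B)}{\det(x\I+HB)}\,\MP(\mathrm dx).
\]
The matrix $\check B-B$ has rank at most two. With $G_{jk}=\omega^tK_jH(x\I+HB)^{-1}K_k\omega$, the ratio of determinants is
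\[
\frac{(k_0-G_{00})(k_1+G_{11})+G_{01}^2}{k_0k_1}.
\]
Using $HB=H^2(Y_0Y_1)^{-1}$, we find
\[
k_0-G_{00}=xF_1-F_3,\qquad k_1+G_{11}=xF_2+F_3,\qquad G_{01}=F_3.
\]
The numerator is therefore $x\{xF_1F_2+F_3(F_1-F_2)\}$. Substituting in \eqref{obj} gives \eqref{kappa}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sandwich}]
Constants may now depend on the sequence of problems and on the partition. We regard $Y_0^\pm,Y_1^\pm,H^\pm$ as diagonal matrices. Let $\cN=\{i:b_i\le1+N^{-1/4}\}$, so that $|\cN|\sim N$ by (A3). Let $\cN_j$ consist of the indices with $s_i$ in cell $j$, with those $i\in\cN$ that have $s_i=0$ added to $\cN_1$. Define the vector $S$ by
\[
S_j=\frac1{\omega_j\sqrt{2N}}\sum_{i\in\cN_j}c_i(\theta_i^2-s_i).
\]

\emph{The upper bound on $\Delta$.}
Let $t\in\{0,\tau,1\}$, where $t=0$ means no conditioning, and let $Y$ be $0$, $Y_0^+$ or $Y_1^+$, respectively. Under $Q$ and given $X_t$, the $S_j$ are independent quadratic polynomials in Gaussian variables. Their quadratic coefficients are $w_iz_t/(\omega_j\sqrt{2N})$. In the notation of the proof of Lemma \ref{shell}, their conditional means and variances are
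\[
\zeta_j=\frac1{\omega_j\sqrt{2N}}\sum_{\cN_j}w_i(\hat g_i^2-y_t)\qquad\text{and}\qquad\frac1{2N\omega_j^2}\sum_{\cN_j}w_i^2z_t(2z_t+4\hat g_i^2).
\]
By (A2), $\zeta$ converges in law to $N(0,Y)$, and the variances converge in probability to $1-Y_{jj}$.

Each $\cN_j$ contains at least $cN$ indices with $w_iz_t\ge c$, for some $c>0$. By \eqref{cf}, the conditional characteristic function of $S_j$ is thus bounded by $(1+c'u^2)^{-1}$ for large $N$, whatever the value of $X_t$. Fourier inversion and \eqref{clt} show that the conditional density $q_t$ of $S$ is uniformly bounded, and that
\begin{equation}\label{llt}
\sup_u|q_t(u)-\phi_{\I-Y}(u-\zeta)|\to0\qquad\text{in $Q$-probability}.
\end{equation}
Here $\phi_V$ denotes the $N(0,V)$ density.

Fix $\Sigma$ with $\Sigma\omega=0$ that is positive definite on $\omega^\perp$. Let $\mu_\ell$ be $N(0,\Sigma)$ conditioned on the ball of radius $\ell$. Let $f_N$ be the density of $U-V\omega/N$, where $U\sim\mu_\ell$ and $V$ is an independent uniform variable on $[0,1]$. For large $N$, define the prior
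\[
\pi(\mathrm d\theta)=\frac{f_N(S)}{q_0(S)}\,\gamma(\mathrm d\theta).
\]
Under this prior, $\Lambda=-\sqrt{2N}\,\omega^tS$ is non-negative and $O(N^{-1/2})$. In particular, $\pi$ is supported on $\Theta$.

The likelihood ratio $\mathrm dP_t/\mathrm dQ_t=\int f_Nq_t/q_0$ is uniformly bounded. By \eqref{llt}, it converges in law under $Q$ to
\[
\int\frac{\phi_{\I-Y}(u-\zeta)}{\phi_\I(u)}\,\mu_\ell(\mathrm du),\qquad\zeta\sim N(0,Y).
\]
If $Y=0$, this equals $1$, and $D_t\to0$. Otherwise it is the likelihood ratio of $\mu_\ell*N(0,Y^{-1}-\I)$ to $N(0,Y^{-1})$, evaluated at $Y^{-1}\zeta$, and $D_t$ converges to the divergence between these two laws.

As $\ell\to\infty$, the density of the first law converges pointwise to that of $N(0,\Sigma+Y^{-1}-\I)$, and is eventually at most twice the limit. By dominated convergence, the divergence tends to $\cD(Y,\Sigma)$. Lemma \ref{gap} now gives
\[
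\limsup\Delta\le\cD(Y_1^+,\Sigma)-\cD(Y_0^+,\Sigma).
\]
The matrices $\Sigma$ considered are dense in the feasible set of Lemma \ref{matrix}, so $\limsup\Delta\le\kappa(\Omega^+)$.

\emph{The lower bound on $\Delta$.}
Let $\pi$ attain the minimum in Lemma \ref{gap}, and pass to a subsequence along which $\Delta$ tends to its lower limit. By the upper bound, $E_\pi\Lambda$ and $D_1-D_\tau$ are bounded. By \eqref{basic}, $\sum_{i\notin\cN}\theta_i^2\le N^{1/4}\Lambda$. Therefore
\begin{equation}\label{constraint}
E_\pi|\omega^tS|=O(N^{-1/4}).
\end{equation}

\emph{Step 1: tightness.}
Put
\[
h_i=\sqrt{\tau z_\tau}\,X_{\tau,i},\qquad h_i'=\sqrt{z_1}\,X_{1,i},\qquad \varrho_i=\frac{\tau z_\tau}{z_1}=1-\rho z_\tau,
\]
and define $e_i$ by $h_i'=\sqrt{\varrho_i}\,h_i+\sqrt{1-\varrho_i}\,e_i$. Under $Q$, all the $h_i$ and $e_i$ are independent standard normal variables. Given $\theta$, the means of $h_i^2-1$, $h_i'^2-1$ and $e_i^2-1$ are $\theta_i^2-s_i$ multiplied by $\tau z_\tau$, $z_1$ and $\rho c_i$, respectively.

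By the chain rule and convexity, the divergence between the laws of $e$ under $P$ and $Q$ is at most $D_1-D_\tau$. For non-random $|k_i|\le1$, the variable
\[
\Psi=\frac1{4|\cN|^{1/2}}\Bigl|\sum_{\cN}k_i(e_i^2-1)\Bigr|
\]
has $E_Qe^\Psi=O(1)$. So \eqref{DV} and Jensen's inequality give, uniformly in $(k_i)$,
\begin{equation}\label{lln}
E_\pi\Bigl|\sum_{\cN}k_ic_i(\theta_i^2-s_i)\Bigr|=O(\sqrt N).
\end{equation}
In particular, $S$ converges in law along a further subsequence. By \eqref{constraint}, the limit $S^*$ satisfies $\omega^tS^*=0$.

\emph{Step 2: two statistics.}
Define
\[
\xi_j=\frac1{\omega_j\sqrt{2N}}\sum_{\cN_j}\frac{h_i'^2-1-\varrho_i(h_i^2-1)}{\rho(1+\varrho_i)},\qquad
\xi_j'=\frac1{\omega_j\sqrt{2N}}\sum_{\cN_j}z_1(h_i^2-1).
\]
Their conditional means given $\theta$ are $S_j$ and $\tau S_j$. Under $Q$ they are uncorrelated, and $\Var S_j\to1$. In the limit, $z_\tau/\{\rho(1+\varrho)\}$ is the function $w^2/H$. Hence, integrating over cell $j$,
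\[
\Var_Q\xi_j\to\omega_j^{-2}\int\frac{w^2}H\dd\nu=\frac1{H_j^-},\qquad
\Var_Q\xi_j'\to v_j:=\omega_j^{-2}\int z_1^2\dd\nu .
\]
Note that $\tau_*^2/v_j=Y_{0,j}^-$. Write $v=\diag(v_j)$.

Given $\theta$, the components of $(\xi,\xi')$ are quadratic polynomials in the noise, with quadratic coefficients $O(N^{-1/2})$. Their conditional covariances are affine in the $\theta_i^2$, with slopes $O(c_i/N)$. This follows from $z_1^2\le c_i$ and $\tau z_\tau^2\le c_i$. By \eqref{lln}, the conditional covariances differ by $o_P(1)$ from their values at $\theta_i^2=s_i$, which are their averages under $\gamma$.

By \eqref{clt}, $(\xi,\xi')$ therefore converges in law under $P$ to
\begin{equation}\label{limit}
(\xi_*,\xi_*')=(S^*,\tau_*S^*)+G,\qquad
G\sim N\left(0,\begin{pmatrix}(H^-)^{-1}-\I&-\tau_*\I\\-\tau_*\I&v-\tau_*^2\I\end{pmatrix}\right),
\end{equation}
with $G$ independent of $S^*$.

Next consider the law of $\xi$ under $Q$, given $X_\tau$. Each $\xi_j$ is a centered quadratic polynomial in $e$. Its variance is affine in the $h_i^2$, with slopes $O(z_\tau/N)$. For bounded non-random $k_i$,
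\[
N^{-1}\sum_{\cN}k_iz_\tau(h_i^2-1)\to0\qquad\text{in $P$-probability}.
\]
Indeed, its mean given $\theta$ tends to zero by \eqref{lln}, and its variance given $\theta$ is $O(1/N)$ because $\sum c_i\theta_i^2\le\bar w\le N$. By \eqref{clt}, this conditional law of $\xi$ converges, in $P$-probability, to $N(0,(H^-)^{-1})$.

\emph{Step 3: passage to the limit.}
The statistic $\xi'$ is a function of $X_\tau$. For bounded Lipschitz $\Psi$, the conditional form of \eqref{DV} gives
\[
\Delta\ge D_1-D_\tau\ge E_P\bigl[\Psi(\xi,\xi')-\log E_Q\bigl(e^{\Psi(\xi,\xi')}\mid X_\tau\bigr)\bigr].
\]
Let $\xi^0\sim N(0,(H^-)^{-1})$ be independent of $\xi_*'$. By Step 2 and Jensen's inequality,
\[
\liminf\Delta\ge E\Psi(\xi_*,\xi_*')-\log Ee^{\Psi(\xi^0,\xi_*')}.
\]
Taking the supremum over $\Psi$ shows that $\liminf\Delta$ is at least the divergence of the law of $(\xi_*,\xi_*')$ from that of $(\xi^0,\xi_*')$. This divergence is thus finite, so $\xi_*$ and $S^*$ have finite second moments.

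Put $\Sigma=E(S^*S^{*t})$ and $\Xi=\Sigma-\I$. Then $\Sigma\succeq0$ and $\Sigma\omega=0$. By \eqref{limit}, the second moment matrix of $(\xi_*,\xi_*')$ is
\[
\begin{pmatrix}(H^-)^{-1}+\Xi&\tau_*\Xi\\ \tau_*\Xi&v+\tau_*^2\Xi\end{pmatrix}.
\]
Let $M$ be the Schur complement of its lower right block, that is, the second moment matrix of the residual in the linear regression of $\xi_*$ on $\xi_*'$. Sylvester's determinant identity gives
\[
\det(H^-M)=\frac{\det(\I+Y_1^-\Xi)}{\det(\I+Y_0^-\Xi)}.
\]
Since Gaussian laws maximize entropy for given second moments, the conditional entropy of $\xi_*$ given $\xi_*'$ is at most $\frac12\log\det(2\pi eM)$. It follows that
\[
\liminf\Delta\ge\tfrac12\bigl[\tr(H^-\Xi)-\log\det(H^-M)\bigr]=\cD(Y_1^-,\Sigma)-\cD(Y_0^-,\Sigma).
\]
By Lemma \ref{matrix}, the right side is at least $\kappa(\Omega^-)$.
\end{proof}

\end{document}
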